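\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\let\al=\alpha
\let\pa=\partial
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\cF}{\mathcal F}
\newcommand{\bz}{\mathbf z}
\newcommand{\bW}{\mathbf W}
\newcommand{\ea}{\epsilon_\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A sharp criterion for Mack modes]{Mack modes: a sharp criterion, the growth rate, and the branches at moderate wave numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acoustic waves trapped near the wall, known as Mack modes, govern the onset of transition in high-speed boundary layers. For the compressible Euler equations linearized around a monotone boundary layer, at any Mach number, we determine exactly which phase speeds carry unstable modes of arbitrarily large wave number. Outside one borderline case we list these modes and compute their growth rate with its leading constant. We also construct every branch of Mack modes from its starting point, including the second mode at wave numbers of order one. For the Blasius flow over an insulated wall with $\gamma=1.4$, the threshold Mach number is $\sqrt5/2$. Each of these modes persists for the Navier--Stokes equations at large Reynolds number.
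\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical background}
At low speed, the transition of a boundary layer usually begins with Tollmien--Schlichting waves, which are caused by viscosity. They were constructed by Grenier, Guo and Nguyen \cite{GGN} for incompressible flow, and in \cite{YZ,MWWZ0} for subsonic flow. At high speed the leading instabilities are inviscid. Lees and Lin \cite{LL} found that the quantity $(\rho U')'$ then takes over the role of $U''$ in Rayleigh's theory. Its zeros are called generalized inflection points.

Mack \cite{Mack} discovered numerically an infinite family of further modes, which appear when the flow near the wall is supersonic relative to the wave. The lowest of them, the \emph{second mode}, is the most unstable one in hypersonic flow. Mack observed a sequence of neutral waves travelling with the free stream, and predicted that each has unstable neighbours. Accordingly, a relative supersonic region should produce instability whatever the profile. Formal asymptotic descriptions of the acoustic modes were given in \cite{GF,CH,SB}, and in \cite{PL} for jets.

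The mathematical study of these modes was initiated by Masmoudi, Wang, Wu and Zhang \cite{MWWZ}, and theirs is the work closest to this one. It concerns large wave numbers and phase speeds in $(1-M^{-1},1)$ at which a certain integral does not vanish, and it treats the Blasius flow for Mach numbers $M\ge3$. Moderate wave numbers are left open there. Among related rigorous results, the critical layer mechanism of Miles \cite{Miles} for wind-generated water waves was justified in \cite{BSWZ} and extended to subsonic compressible air in \cite{Li}. Long-wave instability of compressible shear layers without a wall was proved in \cite{WWWZ}.

\subsection{Problem and main results}
We consider a perfect gas in the half-plane $\{(X,Y):Y>0\}$, with ratio of specific heats $\gamma>1$ and Mach number $M>0$. The basic flow has velocity $(U(Y),0)$, temperature $T(Y)$ and density $\rho=1/T$. Let $(u,v)$, $\theta$, $\varrho$ be the perturbations of these quantities, and let $\gamma M^2p=T\varrho+\rho\theta$ be that of the pressure. With $D=\pa_t+U\pa_X$, the linearized non-isentropic Euler equations are
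\begin{equation}\label{eq:Euler}
\left\{
\begin{aligned}
&\rho(Du+U'v)+\pa_Xp=0,\qquad \rho Dv+\pa_Yp=0,\\
&M^2Dp+\pa_Xu+\pa_Yv=0,\qquad D\theta+T'v=(\gamma-1)M^2TDp,\\
&v|_{Y=0}=0.
\end{aligned}
\right.
\end{equation}
Throughout, $U$ and $T>0$ are smooth on $[0,\infty)$ and satisfy, for some $\eta_0>0$,
\begin{gather}
U(0)=0,\qquad U'>0,\qquad |\pa_Y^j(U-1)|+|\pa_Y^j(T-1)|\le Ce^{-\eta_0Y}\quad(j=0,1,2),\label{A1}\\
(UT^{-1/2})'>0,\qquad ((U-1)T^{-1/2})'>0.\label{A2}
\end{gather}
Condition \eqref{A2} holds automatically for the Crocco--Busemann law
\[
T=T(0)(1-U)+U+\tfrac{\gamma-1}2M^2U(1-U)
\]
with any wall temperature $T(0)>0$. Indeed, $2T-U\,dT/dU$ and $2T+(1-U)\,dT/dU$ are affine in $U$ and positive at $U=0,1$. In particular we cover the insulated wall studied in \cite{MWWZ},
\begin{equation}\label{eq:ins}
T=1+\tfrac{\gamma-1}2M^2(1-U^2).
\end{equation}

Let $\al>0$ and $c=c_r+ic_i$ with $c_i>0$. We call $(\al,c)$ an \emph{unstable mode} if \eqref{eq:Euler} has a nonzero solution that is proportional to $e^{i\al(X-ct)}$ and tends to zero as $Y\to\infty$. A real number $c_r$ is a \emph{Mack speed} if there are unstable modes with this phase speed and arbitrarily large $\al$. Put
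\[
q=\rho U',\qquad c_w=\frac{\sqrt{T(0)}}{M},\qquad \mu(Y)=\frac{M(U(Y)-c_r)}{\sqrt{T(Y)}}.
\]
By \eqref{A2}, the relative Mach number $\mu$ satisfies $\mu'>0$ for $0\le c_r\le1$. For $0<c_r<1$ the critical point $Y_c$ is defined by $U(Y_c)=c_r$. For $c_w<c_r\le1$ the turning point $Y_0>0$ is defined by $\mu(Y_0)=-1$. We set
\[
\Theta(c_r)=\int_0^{Y_0}\sqrt{\mu^2-1}\,dY,\qquad S(c_r)=\int_{Y_0}^{Y_c}\sqrt{1-\mu^2}\,dY,
\]
and note that
\begin{equation}\label{eq:Theta}
\Theta'(c_r)=M^2\int_0^{Y_0}\frac{c_r-U}{T\sqrt{\mu^2-1}}\,dY>0.
\end{equation}

\begin{theorem}[General monotone flow]\label{thm:1}
Assume \eqref{A1}--\eqref{A2}.
\begin{enumerate}
\item A real number $c_r$ is a Mack speed if and only if $c_w<c_r<1$ and
\begin{equation}\label{eq:crit}
\text{either}\quad q'(Y_c)<0,\qquad\text{or}\quad q'(Y_c)=0\ \text{ and }\ c_r\le1-M^{-1}.
\end{equation}
\item Let $c_w<c_r<1$ and $q'(Y_c)<0$. There is an integer $n_0$ such that the unstable modes with phase speed $c_r$ and $\al\Theta(c_r)>n_0\pi$ form exactly one sequence $(\al_n,c_r+ic_{i,n})$, $n>n_0$, and
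\begin{align}
\al_n&=\frac{(n-\frac34)\pi}{\Theta(c_r)}+O\Big(\frac1n\Big),\label{eq:quant}\\
c_{i,n}&=-\frac{\pi}{4\Theta'(c_r)}\,\frac{q'(Y_c)}{q(Y_c)}\,\al_n^{-2}e^{-2\al_nS(c_r)}\Big(1+O\Big(\frac{\log n}{n}\Big)\Big).\label{eq:rate}
\end{align}
\item Mack speeds exist if and only if $M^2>T(0)$. In that case, for some $\kappa>0$ and every large $\al$, there are at least $\kappa\al$ unstable modes with wave number $\al$.
\end{enumerate}
\end{theorem}

Part (3) proves Mack's prediction. The theorem includes the radiating range $c_r<1-M^{-1}$, where the free stream is also supersonic relative to the wave. In the borderline case of \eqref{eq:crit} we obtain a mode satisfying \eqref{eq:quant} for each large $n$, but we do not compute its growth rate.

\begin{remark}\label{rem:compare}
Theorem \ref{thm:1} both extends and corrects \cite[Theorem 1.1]{MWWZ}. That theorem asserts that $c_r\in(1-M^{-1},1)$ is a Mack speed whenever $J(c_r)\ne0$, where $J$ is an integral determined by $U|_{[0,Y_0]}$. By \eqref{eq:crit}, no condition on $J$ is needed, but a condition at $Y_c$ is. To see the discrepancy, take any profile with $J(c_r)\neq0$ and add $\lambda^{3/2}\varphi((Y-Y_c)/\lambda)$ to $U$, where $\varphi\in C_c^\infty(\mathbb R)$ equals $y^2$ near $y=0$. Keep the law \eqref{eq:ins}. For small $\lambda>0$ the structure assumptions and the value $J(c_r)$ are preserved, while $q'(Y_c)>0$. Hence $c_r$ is not a Mack speed. Our formulas also differ from those of \cite{MWWZ}: every large $n$ gives an unstable mode, rather than every second one, and the prefactor in $c_i$ is $\al^{-2}$, rather than $\al^{-3}$. The proofs below use no result of \cite{MWWZ}.
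\end{remark}

We turn to wave numbers of order one. Put $\omega=T/(1-U)^2$. We call $\al>0$ \emph{neutral} if the pressure equation at $c=1$,
\begin{equation}\label{eq:neutral}
-(\omega p')'=\al^2(M^2-\omega)p,\qquad p'(0)=0,\qquad \int_0^\infty\omega(|p'|^2+|p|^2)\,dY<\infty,
\end{equation}
has a nonzero solution. If $M^2>T(0)$, the neutral wave numbers form a sequence $\al_1^*<\al_2^*<\cdots\to\infty$. Otherwise there are none (Lemma \ref{lem:neutral}). We now assume that, for some $Y_s\ge0$,
\begin{equation}\label{A3}
q'<0\quad\text{on }(Y_s,\infty),
\end{equation}
and write $c_s=U(Y_s)$. Since $q>0$ and $q(\infty)=0$, this only says that the set of generalized inflection points is bounded.

\begin{theorem}[All branches]\label{thm:2}
Assume \eqref{A1}, \eqref{A2}, \eqref{A3} and $M^2>T(0)$. For every $n\ge1$ there are $\beta_n\in(\al_n^*,\infty]$ and a continuous curve of unstable modes $(\al,c_n(\al))$, $\al_n^*<\al<\beta_n$, with the following properties.
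\begin{enumerate}
\item $c_n(\al)\to1$ as $\al\downarrow\al_n^*$.
\item As $\al\uparrow\beta_n$, we have $\Im c_n\to0$. Moreover $\limsup\Re c_n\le c_s$ if $\beta_n<\infty$, and $\limsup\Re c_n\le c_w$ if $\beta_n=\infty$.
\item If $m$ of the curves pass through a point $(\al,c)$, this mode has multiplicity at least $m$.
\end{enumerate}
In particular, on each curve the phase speed takes every value in $(\max\{c_s,c_w\},1)$.
\end{theorem}

Multiplicity means the order of vanishing of the dispersion function defined in Section \ref{sec:eq}. The curve $n=1$ is the second mode in Mack's numbering. Without generalized inflection points we can count the whole unstable spectrum.

\begin{theorem}[Non-inflectional flow]\label{thm:3}
Assume \eqref{A1}--\eqref{A2} and $q'<0$ on $(0,\infty)$. For every $M>0$ and every $\al>0$, the number of unstable modes with wave number $\al$, counted with multiplicity, equals $\#\{n:\al_n^*<\al\}$. In particular, unstable modes exist if and only if $M^2>T(0)$, and then exactly for $\al>\al_1^*$.
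\end{theorem}

Let $f(y)$ be the Blasius function: $2f'''+ff''=0$, $f(0)=f'(0)=0$, $f'(\infty)=1$. We take $U=f'(y)$ with the law \eqref{eq:ins}. We allow both $Y=y$, as in \cite{MWWZ}, and $dY=T\,dy$, which gives the self-similar compressible flow over a flat plate.

\begin{theorem}[Blasius flow]\label{thm:4}
In both cases $q'$ has exactly one zero $Y_s$ in $(0,\infty)$. Mack speeds exist if and only if $(3-\gamma)M^2>2$, which for $\gamma=1.4$ means $M>\sqrt5/2$. They then form the interval $(\max\{c_s,c_w\},1)$, together with the point $c_s$ when $c_w<c_s\le1-M^{-1}$, and Theorem \ref{thm:2} applies.
\end{theorem}

Finally, small viscosity does not remove these modes. The viscous system is written out in Section \ref{sec:visc}.

\begin{theorem}[Viscous flow]\label{thm:5}
Let $(\al,c)$ be an unstable mode of \eqref{eq:Euler}. For every sufficiently large Reynolds number $\nu^{-1}$, the linearized compressible Navier--Stokes equations have an unstable mode $(\al,c_\nu)$, and $c_\nu\to c$ as $\nu\to0$.
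\end{theorem}

\subsection{Notations}
The constants in $O(\cdot)$, $\lesssim$ and $\sim$ are independent of $\al$ and $c_i$. So is $\kappa>0$, which may decrease from one occurrence to the next. Except for the statement about the case $q'(Y_c)=0$, the estimates of Sections \ref{sec:crit} and \ref{sec:mixed} are locally uniform in $c_r$. We write $\mathbb C_+=\{c_i>0\}$, $\langle x\rangle=1+|x|$, $x_\pm=\max\{\pm x,0\}$, and
\[
s=U-c,\qquad F=1-M^2\rho s^2,\qquad F_0=1-\mu^2,\qquad \ea=\al^{-1}\log\al .
\]

\section{Main ideas and sketch of proof}

\subsection{The equations of the pressure and the velocity}\label{sec:eq}
We write the amplitudes of $(u,v,p)$ as $(-Tg,iw,p)(Y)$. The equation for $\theta$ only determines $\theta$. The other equations in \eqref{eq:Euler} become
\begin{equation}\label{eq:basic}
p=sg-\al^{-1}qw,\qquad p'=\al\rho sw,\qquad w'=\al Tg-\al M^2sp .
\end{equation}
With $\xi=w/s$ we have $p'=\al\rho s^2\xi$ and $\xi'=\al(Ts^{-2}-M^2)p$. This gives the pressure equation
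\begin{equation}\label{eq:p}
p''-\Big(\frac{2U'}{s}-\frac{T'}{T}\Big)p'-\al^2Fp=0 .
\end{equation}
If we eliminate $p$ instead, we obtain the Rayleigh type system
\begin{equation}\label{eq:wg}
\begin{pmatrix}w\\ g\end{pmatrix}'=
\begin{pmatrix}M^2sq&\al TF\\ \al\rho+\al^{-1}(M^2q^2+q'/s)&-M^2sq\end{pmatrix}
\begin{pmatrix}w\\ g\end{pmatrix},
\end{equation}
whose only singular term has the coefficient $q'$.

As $Y\to\infty$, the matrix in \eqref{eq:wg} converges exponentially to a matrix with eigenvalues $\pm\al F_\infty^{1/2}$, where $F_\infty=1-M^2(1-c)^2$. Suppose that $c\in\mathbb C_+$, or that $c$ is near a point of $(1,1+M^{-1})$. Then $F_\infty\notin(-\infty,0]$, so $\Re F_\infty^{1/2}>0$. The usual Volterra iteration yields a unique solution with
\[
e^{\al F_\infty^{1/2}Y}(w,g)\to(F_\infty^{1/2},-1)\qquad(Y\to\infty).
\]
It is continuous in $(\al,c)$ and holomorphic in $c$, and solutions independent of it grow exponentially. We call any nonzero multiple of it the \emph{decaying solution}. With the normalization above, the dispersion function is $E(\al,c)=w(0)$. Its zeros in $\mathbb C_+$ are the unstable modes.

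\subsection{Flux identities}
The growth rate is exponentially small, so we read it from exact identities. Put
\[
N=|p|^2+\al^{-2}|p'|^2,\qquad \cF=\Im(\bar p\xi),\qquad \tau=\Im(\bar gw).
\]
The next lemma contains forms of the classical energy and Reynolds stress identities and of the semicircle theorem; compare \cite{LL,Blumen}.

\begin{lemma}\label{lem:id}
For $c_i>0$, every solution of \eqref{eq:basic} satisfies
\begin{gather}
(\bar p\xi)'=\al\big(Ts^{-2}N-M^2|p|^2\big),\qquad \cF'=2\al c_iT(U-c_r)|s|^{-4}N,\label{id:F}\\
\tau'=c_i\big(2\al M^2\Re(\bar pg)-\al^{-1}q'|\xi|^2\big).\label{id:tau}
\end{gather}
For $c_0\in\mathbb R$ and $s_0=U-c_0$, it also satisfies
\begin{equation}\label{id:e}
\begin{gathered}
\big(\Im[(c_0-\bar c)\bar gw]\big)'=\al c_i\,\mathsf e,\\
\mathsf e=\rho|w|^2+T|g-M^2\rho s_0p|^2+M^2(1-M^2\rho s_0^2)|p|^2+\al^{-2}s_0q'|\xi|^2 .
\end{gathered}
\end{equation}
Every unstable mode obeys
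\begin{equation}\label{eq:apriori}
|c-\tfrac12|<\tfrac12,\qquad \al c_i\le C_0:=\tfrac12\|U'\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
The equations for $(p,\xi)$ give \eqref{id:F}. By \eqref{eq:wg}, $g'=\al\rho w+q'w/(\al s)-M^2qp$. Using $qw=\al(sg-p)$, we find
\[
(\bar gw)'=\al(\rho|w|^2+T|g|^2+M^2|p|^2)+\frac{q'|w|^2}{\al\bar s}-2\al M^2s\Re(\bar pg),
\]
whose imaginary part is \eqref{id:tau}. Next, \eqref{eq:basic} gives
\begin{equation}\label{id:en}
(\Im\bar pw)'=\al c_i(\rho|w|^2+T|g|^2+M^2|p|^2)+U'\tau .
\end{equation}
Since $\Im(\bar pw)-s_0\tau=\Im[(c_0-\bar c)\bar gw]$, identity \eqref{id:e} follows from \eqref{id:tau} and \eqref{id:en}.

For an unstable mode, integrate \eqref{id:en} over $(0,\infty)$ and use $2|\tau|\le\rho|w|^2+T|g|^2$. This gives $\al c_i\le C_0$. Now integrate the first identity in \eqref{id:F}. With respect to the probability measure proportional to $T|s|^{-4}N\,dY$, it shows that $U$ has mean $c_r$ and variance greater than $c_i^2$. Since $U^2\le U$, we get $c_i^2<c_r-c_r^2$.
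\end{proof}

By \eqref{eq:basic}, for $|c|\le2$, $\al\ge\delta>0$ and $|U-c_r|\ge\delta$,
\begin{equation}\label{eq:equiv}
N\sim|w|^2+|g|^2,\qquad \bar p\xi=\frac{\bar s}{s}\bar gw-\frac{q|w|^2}{\al s}=O(N),\qquad |\cF-\tau|\lesssim c_iN .
\end{equation}

\subsection{Large wave numbers}
A mode has $\tau(0)=0$. When \eqref{id:tau} is integrated, the region $[0,Y_0]$ contributes to $\tau(0)$ a positive multiple of $\al c_i$. The critical layer contributes a Poisson integral with the sign of $q'(Y_c)$. Their balance gives the criterion and the growth rate. For this we need only the leading term of the decaying solution in each region. A monotonicity formula shows that no wave is trapped above the critical layer, so the subsonic, sonic and radiating ranges are treated together.

\subsection{Wave numbers of order one}
We follow the zeros of $E$ as $\al$ varies and determine where they can reach the real axis, as Lin \cite{Lin} did for the incompressible Rayleigh equation. The difficulty is at $c=1$, where the critical layer escapes to infinity. There \eqref{id:e} shows that the outer part of the flow acts through a holomorphic self-map of $\mathbb C_+$. Julia's inequality for this map replaces an expansion of $E$ at $c=1$.

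\subsection{Organization}
Section \ref{sec:crit} deals with the critical layer and the region above it. Section \ref{sec:mixed} crosses the turning point and expands the boundary values. Theorem \ref{thm:1} is proved in Section \ref{sec:disp}, Theorems \ref{thm:2}--\ref{thm:4} in Section \ref{sec:cont}, and Theorem \ref{thm:5} in Section \ref{sec:visc}.

\section{The Rayleigh type system}\label{sec:crit}

In this section $0\le c_r\le1$ and $0<c_i\le1$.

\subsection{The region above the critical layer}
Put $H=\al^{-2}|p'|^2-F_0|p|^2$.

\begin{lemma}\label{lem:mono}
For each $\delta>0$ there is $K>0$ such that, if $\al\ge\delta$ and $U(Y)-c_r\ge\delta$, the decaying solution satisfies
\[
K^{-1}\int_Y^\infty\mu'N\,dZ\le-H(Y)-K\cF(Y)\lesssim N(Y).
\]
\end{lemma}

\begin{proof}
In this region $2U'/s-T'/T=2\mu'/\mu+O(c_i)$ and $F=F_0+O(c_i)$. So \eqref{eq:p} gives
\begin{equation}\label{eq:H}
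H'=\frac{4\mu'}{\mu}\al^{-2}|p'|^2+2\mu\mu'|p|^2+O(\al c_iN).
\end{equation}
By \eqref{id:F}, $\cF'\gtrsim\al c_iN$. Hence $(H+K\cF)'\ge K^{-1}\mu'N$ for $K$ large, and we integrate over $(Y,\infty)$.
\end{proof}

\subsection{Crossing the critical layer}
We use the branch of $\log s$ that is continuous on $\{\Im s\le0,\ s\ne0\}$ and set
\[
\ell=\frac{q'}{U'}\log s,\qquad \tilde g=g-\al^{-1}\ell w,\qquad \bz=(w,\tilde g).
\]
Then \eqref{eq:wg} becomes
\begin{equation}\label{eq:z}
\bz'=\begin{pmatrix}a_1&\al TF\\ \al\rho+\al^{-1}a_2&-a_1\end{pmatrix}\bz,
\end{equation}
where
\[
a_1=M^2sq+TF\ell,\qquad a_2=M^2q^2-(q'/U')'\log s-2M^2sq\ell-TF\ell^2 .
\]
On bounded intervals, uniformly in $c$,
\begin{equation}\label{eq:log}
|\ell|+|a_1|+|a_2|^{1/2}\lesssim1+\big|\log|U-c_r|\big| .
\end{equation}
For $\al\ge1$ we have $N\sim|\bz|^2$ on compact sets away from the critical point.

\begin{lemma}\label{lem:wkb}
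Let $F_0\ge\delta>0$ on $[Y_-,Y_+]$, and let $c_i\le C_0/\al$. Put $\sigma=T^{1/2}F^{1/4}$ and $\phi=\al\int_{Y_-}^YF^{1/2}$. For large $\al$, system \eqref{eq:z} has solutions
\[
\bz_\pm=e^{\pm\phi}\big[(\sigma,\pm\sigma^{-1})+O(\ea)\big]\qquad\text{on }[Y_-,Y_+].
\]
In particular $\Re\phi'\sim\al$, and
\begin{equation}\label{eq:dich}
|A_+\bz_++A_-\bz_-|\sim|A_+|e^{\Re\phi}+|A_-|e^{-\Re\phi}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\bz=y_+(\sigma,\sigma^{-1})+y_-(\sigma,-\sigma^{-1})$. With $b_1=a_1-\sigma'/\sigma$ and $b_2=a_2\sigma^2/(2\al)$,
\[
y_\pm'=\pm\phi'y_\pm+b_1y_\mp\pm b_2(y_++y_-).
\]
Take the solution $(y_-,y_+)=e^{-\phi}(u_1,u_2)$ with $(u_1,u_2)(Y_+)=(1,0)$. Then
\begin{align*}
u_1(Y)&=1-\int_Y^{Y_+}\big(b_1u_2-b_2(u_1+u_2)\big)\,dZ,\\
u_2(Y)&=-\int_Y^{Y_+}e^{2\phi(Y)-2\phi(Z)}\big(b_1u_1+b_2(u_1+u_2)\big)\,dZ .
\end{align*}
By \eqref{eq:log}, $\|b_1\|_{L^1}\lesssim1$, $\|b_2\|_{L^1}\lesssim\al^{-1}$ and $\int_Y^{Y_+}e^{-\kappa\al(Z-Y)}|b_1|\,dZ\lesssim\ea$. In the supremum norm this gives
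\[
\|u_2\|\lesssim\ea(\|u_1\|+\|u_2\|),\qquad \|u_1-1\|\lesssim\|u_2\|+\al^{-1}\|u_1\|.
\]
Thus $(u_1,u_2)=(1,0)+O(\ea)$, which yields $\bz_-$. We obtain $\bz_+$ in the same way, starting from $Y_-$.
\end{proof}

Given $c_r\in(0,1)$, fix points $0<Y_-<Y_1<Y_c<Y_2<Y_+$ such that $F_0>0$ on $[Y_-,Y_+]$.

\begin{proposition}\label{pro:decay}
For large $\al$ and $c_i\le C_0/\al$, the decaying solution satisfies, with some $A\ne0$,
\begin{equation}\label{eq:decay}
\bz=Ae^{-\phi}\big[(-\sigma,\sigma^{-1})+O(\ea)\big]\qquad\text{on }[Y_-,Y_2].
\end{equation}
If $(\al,c)$ is an unstable mode and $\al$ is large, then $c_i\le e^{-\kappa\al}$ and $c_r>c_w$.
\end{proposition}

\begin{proof}
Write $\bz=A_+\bz_++A_-\bz_-$. Lemma \ref{lem:mono} gives $\int_{Y_2}^{Y_+}|\bz|^2\lesssim|\bz(Y_2)|^2$. By \eqref{eq:dich}, this forces $|A_+|e^{\Re\phi}\le e^{-\kappa\al}|A_-|e^{-\Re\phi}$ at $Y_2$, and hence on $[Y_-,Y_2]$. This proves \eqref{eq:decay}.

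For a mode, \eqref{eq:decay} applies by \eqref{eq:apriori}, and $\cF(0)=0$. So \eqref{id:F} and \eqref{eq:decay} give
\[
\al c_i\int_0^{Y_1}N\lesssim|\cF(Y_1)|\lesssim N(Y_1)\lesssim e^{-\kappa\al}\int_{Y_-}^{Y_1}N,
\]
and therefore $c_i\le e^{-\kappa\al}$. Suppose that $c_r\le c_w$. Then $\mu^2\le1$ on $[0,Y_1]$, and there
\[
(\Re-\Im)(Ts^{-2})=\frac{M^2}{\mu^2}\Big(1+\frac{2c_i}{c_r-U}+O(c_i^2)\Big)\ge M^2 .
\]
By \eqref{id:F}, $(\Re-\Im)(\bar p\xi)(Y_1)\ge0$. But \eqref{eq:equiv} and \eqref{eq:decay} give $\bar p\xi=-|Ae^{-\phi}|^2(1+o(1))$ at $Y_1$, a contradiction.
\end{proof}

\subsection{Limits on the real axis}
The next lemma does not require $\al$ to be large.

\begin{lemma}\label{lem:limit}
Let $(\al_j,c_j)\to(\al_*,U(Y_*))$, where $c_j\in\mathbb C_+$, $\al_*>0$ and $0\le Y_*<\infty$. Let $\bz_j$ be the corresponding decaying solutions. Neither of the following can occur:
\begin{enumerate}
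\item $q'(Y_*)<0$, and $\tau_j(L)/|\bz_j(L)|^2\to0$ for some $L\in[0,Y_*)$;
\item $Y_*=0$, and every $(\al_j,c_j)$ is an unstable mode.
\end{enumerate}
In particular, unstable modes cannot accumulate at $(\al_*,U(Y_*))$ if $q'(Y_*)<0$ or $Y_*=0$.
\end{lemma}

\begin{proof}
In case (2) put $L=0$. Normalize $|\bz_j(L)|=1$. The coefficients of \eqref{eq:z} converge in $L^1$ on bounded intervals. So a subsequence of $\bz_j$ converges locally uniformly to a solution $\bz$ of the limit system, and $\bz$ vanishes nowhere. The functions
\[
p=s\tilde g+\al^{-1}(s\ell-q)w,\qquad p'=\al\rho sw
\]
also converge locally uniformly, and $g_j$ is locally bounded in $L^2$.

Integrate \eqref{id:tau} over $[L,Y]$ with $Y>Y_*$, and use \eqref{eq:equiv}. The function $c_iU'|s|^{-2}$ is $\pi$ times a Poisson kernel in the variable $U$. In case (1) we therefore get, in the limit,
\[
\cF(Y)=-\frac{\pi q'(Y_*)}{\al_*U'(Y_*)}|w(Y_*)|^2 .
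\]
By \eqref{id:F}, $\cF_j(Y)<0$ for large $j$. Hence $w(Y_*)=0$, and $\cF=0$ on $(Y_*,\infty)$. In case (2) we know that $w(0)=0$, so the Poisson integral tends to zero and the same two conclusions hold.

It follows that $p(Y_*)=p'(Y_*)=0$, so $H(Y_*)=0$. By \eqref{eq:H} with $c_i=0$, we have $H\ge0$ on $(Y_*,\infty)$. On the other hand, Lemma \ref{lem:mono} gives in the limit $H(Y)\le-K^{-1}\int_Y^{Y+1}\mu'N<0$ for $Y>Y_*$. This is a contradiction.
\end{proof}

\section{The mixed type region and the boundary value}\label{sec:mixed}

\subsection{Langer transformation and Airy functions}
Let $c_w<c_r\le1$ and $0<c_i\le\al^{-3}$. We work on an interval $[0,Y_1]$ with $Y_1>Y_0$ and $U(Y_1)<c_r$. Put $p=\varpi\psi$ with $\varpi=sT^{-1/2}$. Then \eqref{eq:p} and \eqref{eq:basic} give
\begin{gather}
\psi''=(\al^2F_0+Q)\psi,\qquad Q=\al^2(F-F_0)+2(\varpi'/\varpi)^2-\varpi''/\varpi=O(1),\label{eq:psi}\\
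w=\al^{-1}T^{1/2}\psi'+O(\al^{-1}|\psi|),\qquad g=T^{-1/2}\psi+O(\al^{-1}|w|).\label{eq:wpsi}
\end{gather}
The real function $F_0$ has the single zero $Y_0$ on this interval, and $F_0'(Y_0)>0$. Let $\zeta$ be the smooth solution of $\zeta(\zeta')^2=F_0$ with $\zeta(Y_0)=0$ and $\zeta'>0$, and put $x=\al^{2/3}\zeta$.

We use Olver's theorem \cite[Chapter 11, Theorem 3.1]{Olver}, which allows $Q$ to be complex. It states that \eqref{eq:psi} has solutions
\[
\psi_1=2\sqrt\pi\,\al^{1/6}(\zeta')^{-1/2}\big(\Ai(x)+r_1\big),\qquad
\psi_2=2\sqrt\pi\,\al^{1/6}(\zeta')^{-1/2}\big(\Bi(x)+r_2\big)
\]
with
\begin{equation}\label{eq:olver}
|r_j|+\al^{-2/3}\langle x\rangle^{-1/2}|r_j'|\lesssim\al^{-1}\langle x\rangle^{-1/4}\exp\big((-1)^j\tfrac23x_+^{3/2}\big).
\end{equation}
The constant depends on $Q$ only through its supremum.

We record what the classical asymptotics of $\Ai$ and $\Bi$ then give. Put
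\[
\Phi(Y)=\al\int_0^Y(F_0)_+^{1/2}\,dZ,\qquad \vartheta(Y)=\al\int_Y^{Y_0}|F_0|^{1/2}\,dZ-\frac\pi4 .
\]
On all of $[0,Y_1]$,
\begin{equation}\label{eq:env}
|\psi_j|+\al^{-1}|\psi_j'|\lesssim\min\{|F_0|^{-1/4},\al^{1/6}\}\,e^{(-1)^j\Phi}.
\end{equation}
At a fixed positive distance from $Y_0$,
\begin{align}
(\psi_1,\al^{-1}\psi_1')&=2\big(|F_0|^{-1/4}\cos\vartheta,\ |F_0|^{1/4}\sin\vartheta\big)+O(\al^{-1}),&&Y<Y_0,\label{eq:osc}\\
(\psi_j,\al^{-1}\psi_j')&=j\,e^{(-1)^j\Phi}\big[\big(F_0^{-1/4},\ (-1)^jF_0^{1/4}\big)+O(\al^{-1})\big],&&Y>Y_0.\label{eq:exp}
\end{align}
Moreover, for $\varphi\in C^1([0,Y_1])$,
\begin{equation}\label{eq:mass}
\int_0^{Y_1}\varphi|\psi_1|^2\,dY=2\int_0^{Y_0}\varphi|F_0|^{-1/2}\,dY+O(\ea).
\end{equation}
To prove \eqref{eq:mass}, note first that $r_1$ contributes $O(\al^{-1})$. Next,
\[
\int_x^\infty\Ai^2=\Ai'(x)^2-x\Ai(x)^2=\pi^{-1}x_-^{1/2}+O(\langle x\rangle^{-1}).
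\]
So, as a function of $\zeta$, the density $4\pi\al^{1/3}\Ai(x)^2$ has the primitive $-4\zeta_-^{1/2}+O(\al^{-1/3}\langle x\rangle^{-1})$. This error is $O(\al^{-1})$ at the endpoints and $O(\ea)$ in $L^1$. An integration by parts gives \eqref{eq:mass}.

\subsection{Expansion of the boundary value}
From here to the end of Section \ref{sec:disp}, $Y_1$ and $Y_2$ are the points fixed before Proposition \ref{pro:decay}.

\begin{proposition}\label{pro:bv}
Let $c_w<c_r<1$, $0<c_i\le\al^{-3}$ and $\al$ large. Put $\sigma_0=T(0)^{1/2}|F_0(0)|^{1/4}$. The decaying solution can be normalized so that
\begin{gather}
w(0)=2\sigma_0\sin(\al\Theta-\tfrac\pi4)+O(\al^{-1}),\qquad g(0)=2\sigma_0^{-1}\cos(\al\Theta-\tfrac\pi4)+O(\al^{-1}),\label{bv:wg}\\
\tau(0)=4\al c_i\big(\Theta'+O(\ea)\big)+\frac\pi\al e^{-2\al S}\Big(\frac{q'(Y_c)}{q(Y_c)}+O(\ea)\Big).\label{bv:tau}
\end{gather}
If $q'(Y_c)=0$, then also
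\begin{equation}\label{bv:deg}
\tau(0)=4\al c_i\big(\Theta'+O(\ea)\big)+\cF(Y_2).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:decay} and \eqref{eq:wpsi}, $\psi'/\psi=-\al F_0^{1/2}(1+O(\ea))$ at $Y_1$. In view of \eqref{eq:exp}, we can normalize so that
\[
\psi=\psi_1+B\psi_2,\qquad |B|\lesssim\ea e^{-2\Phi(Y_1)} .
\]
Thus $\psi=\psi_1+O(e^{-\kappa\al})$ in $C^1([0,Y_1])$, and \eqref{eq:osc} gives \eqref{bv:wg}. Since $\phi'=\Phi'+O(\al c_i)$, matching with \eqref{eq:decay} at $Y_1$ gives
\begin{equation}\label{eq:barrier}
\bz=e^{-\Phi}\big[(-\sigma,\sigma^{-1})+O(\ea)\big]\qquad\text{on }[Y_1,Y_2].
\end{equation}
By \eqref{id:tau},
\begin{equation}\label{eq:tau0}
\tau(0)=-2\al M^2c_i\int_0^{Y_2}\Re(\bar pg)\,dY+\frac{c_i}\al\int_0^{Y_2}\frac{q'|w|^2}{|s|^2}\,dY+\tau(Y_2).
\end{equation}

\underline{The first term.} On $[0,Y_1]$ we have $\Re(\bar pg)=\rho(U-c_r)|\psi|^2+O(\al^{-1}|\psi||w|)$. The integral over $[Y_1,Y_2]$ is $O(e^{-\kappa\al})$, by \eqref{eq:barrier} and \eqref{eq:log}. So \eqref{eq:mass} and \eqref{eq:Theta} show that the first term equals $4\al c_i(\Theta'+O(\ea))$.

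\underline{The second term.} The interval $[0,Y_1]$ contributes $O(c_i/\al)$. The part of $[Y_1,Y_2]$ where $|Y-Y_c|\ge\al^{-2}$ contributes $O(c_ie^{-\kappa\al})$. Both are absorbed in the error of the first term. For $|Y-Y_c|\le\al^{-2}$, formula \eqref{eq:barrier} and $\Phi(Y_c)=\al S$ give
\[
\frac{q'|w|^2}{U'}=e^{-2\al S}\Big(\frac{q'(Y_c)}{q(Y_c)}+O(\ea)\Big),
\qquad\text{while}\qquad
\int_{|Y-Y_c|\le\al^{-2}}\frac{c_iU'}{|s|^2}\,dY=\pi+O(\al^2c_i).
\]

\underline{The third term.} By \eqref{eq:barrier}, $\tau(Y_2)=O(e^{-2\al S-\kappa\al})$. This completes the proof of \eqref{bv:tau}.

Now let $q'(Y_c)=0$. Then $\varphi=q'|w|^2/(U'(U-c_r))$ satisfies $\|\varphi\|_{H^1(Y_1,Y_2)}\lesssim e^{-\kappa\al}$, by \eqref{eq:z}, \eqref{eq:log} and \eqref{eq:barrier}. Integrating by parts,
\[
\int_{Y_1}^{Y_2}\frac{q'|w|^2}{|s|^2}\,dY=\int_{Y_1}^{Y_2}\varphi\,(\log|s|)'\,dY=O(e^{-\kappa\al}).
\]
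By \eqref{eq:equiv}, $\tau(Y_2)=\cF(Y_2)+O(c_ie^{-\kappa\al})$. Inserting these in \eqref{eq:tau0} proves \eqref{bv:deg}.
\end{proof}

\section{The dispersion relation}\label{sec:disp}

\subsection{The sign of the flux at the wall}

\begin{lemma}\label{lem:sign}
Let $c_w<c_r<1$. There is $\al_0$ with the following properties.
\begin{enumerate}
\item If \eqref{eq:crit} fails, then $\tau(0)>0$ for all $\al\ge\al_0$ and $0<c_i\le\al^{-3}$.
\item If \eqref{eq:crit} holds and $I\subset[\al_0,\infty)$ is compact, then for all sufficiently small $c_i>0$ we have $\tau(0)<0$ for every $\al\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q'(Y_c)\ne0$ both claims follow from \eqref{bv:tau}. Let $q'(Y_c)=0$. By \eqref{id:F},
\begin{equation}\label{eq:tail}
-\cF(Y_2)\sim\al c_i\int_{Y_2}^\infty N\,dY .
\end{equation}

Suppose that $c_r>1-M^{-1}$. Then $0<\mu\le M(1-c_r)<1$ on $[Y_2,\infty)$, and \eqref{id:F} gives $\Re(\bar p\xi)'\gtrsim\al N$ there. Hence $\al\int_{Y_2}^\infty N\lesssim N(Y_2)\lesssim e^{-\kappa\al}$. By \eqref{bv:deg} and \eqref{eq:tail}, $\tau(0)>0$.

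Suppose that $c_r\le1-M^{-1}$. By the same two formulas, it suffices to show that $\int_{Y_2}^\infty N\to\infty$ as $c_i\to0$, uniformly for $\al\in I$. Assume not. By \eqref{eq:barrier}, $N(Y_2)$ is bounded above and below for $\al\in I$. Passing to a limit and using Fatou's lemma, we obtain a nonzero solution of \eqref{eq:p} on $[Y_2,\infty)$ with $c=c_r$ and $N\in L^1$. Its function $H$ is integrable, and it is strictly increasing by \eqref{eq:H}. So $H<0$, that is,
\[
|p'|^2<\al^2F_0|p|^2\qquad\text{on }[Y_2,\infty).
\]
If $c_r<1-M^{-1}$, this is impossible, because $F_0<0$ near infinity. If $c_r=1-M^{-1}$, then $F_0$ decays exponentially. So $p'/p$ is integrable and $|p|$ is bounded below, which contradicts $N\in L^1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\underline{Step 1: necessity and asymptotics.}
Consider unstable modes with fixed $c_r$ and large $\al$. By \eqref{eq:apriori} and Proposition \ref{pro:decay}, we have $c_w<c_r<1$ and $c_i\le e^{-\kappa\al}$. So Proposition \ref{pro:bv} applies, with $w(0)=\tau(0)=0$. By Lemma \ref{lem:sign}(1), condition \eqref{eq:crit} holds. By \eqref{bv:wg}, $\al$ satisfies \eqref{eq:quant} for some integer $n$. If $q'(Y_c)<0$, then \eqref{bv:tau} gives \eqref{eq:rate}.

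\smallskip
\underline{Step 2: existence.}
Assume $c_w<c_r<1$ and \eqref{eq:crit}. For large $n$, let $I_n$ be the interval of all $\al$ with
\begin{equation}\label{eq:window}
\big|\al\Theta(c_r)-(n-\tfrac34)\pi\big|\le\tfrac\pi4,
\end{equation}
and put $c_+=(\max I_n)^{-3}$. By \eqref{bv:wg}, $g(0)\ne0$ for $(\al,c_i)\in I_n\times(0,c_+]$. The quotient $\mathcal Z=w(0)/g(0)$ does not depend on the normalization, so it is continuous. Moreover
\[
\Re\mathcal Z=\sigma_0^2\tan(\al\Theta-\tfrac\pi4)+O(\al^{-1}),\qquad \Im\mathcal Z=\tau(0)/|g(0)|^2 .
\]
Thus $\Re\mathcal Z$ has opposite signs at the two ends of $I_n$. By \eqref{bv:tau}, $\Im\mathcal Z>0$ for $c_i=c_+$. By Lemma \ref{lem:sign}(2), $\Im\mathcal Z<0$ for $c_i=c_-$, if $c_->0$ is small. The Poincar\'e--Miranda theorem gives a zero of $\mathcal Z$ in $I_n\times[c_-,c_+]$. This proves (1).

\smallskip
\underline{Step 3: uniqueness.}
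Let $q'(Y_c)<0$, and let $(\al,c)$, $(\hat\al,\hat c)$ be unstable modes with the same $c_r$ and the same large $n$. By Step 1, $\al-\hat\al=O(\al^{-1})$ and $c_i\sim\hat c_i\sim\al^{-2}e^{-2\al S}$. Normalize both as in Proposition \ref{pro:bv}. Integrating $(w\hat g-g\hat w)'$ over $(0,\infty)$ and using \eqref{eq:wg}, we get
\begin{equation}\label{eq:two}
(\al-\hat\al)\mathcal I_1+\hat\al(c-\hat c)\mathcal I_2=0,
\end{equation}
where
\begin{align*}
\mathcal I_1&=\int_0^\infty\Big[TFg\hat g-\Big(\rho-\frac{M^2q^2+q'/s}{\al\hat\al}\Big)w\hat w\Big]dY,\\
\mathcal I_2&=\int_0^\infty\Big[M^2(s+\hat s)g\hat g-\frac{M^2q}{\hat\al}(w\hat g+g\hat w)-\frac{q'w\hat w}{\hat\al^2s\hat s}\Big]dY .
\end{align*}

The interval $[Y_2,\infty)$ contributes $O(e^{-\kappa\al})$. Indeed, \eqref{eq:tail} and \eqref{eq:barrier} give $\int_{Y_2}^\infty N\lesssim e^{-2\Phi(Y_2)}/(\al c_i)$, and likewise for the second mode.

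On $[Y_1,Y_2]$ we have $|\log s|\lesssim\al$. So $w$, $g$, $w'$ and their counterparts for the second mode are $O(e^{-\kappa\al})$, and $\int_{Y_1}^{Y_2}|s|^{-1}\lesssim\al$. In the last term of $\mathcal I_2$ we integrate by parts, using that $U'/(s\hat s)$ has the primitive
\[
-\int_0^1\frac{dt}{ts+(1-t)\hat s}=O(|s|^{-1}).
\]
Hence this interval also contributes $O(e^{-\kappa\al})$.

On $[0,Y_1]$ the integrands are $O(|F_0|^{-1/2})$ by \eqref{eq:env}, and they tend to zero for $Y>Y_0$. For $Y<Y_0$ we use \eqref{eq:wpsi} and \eqref{eq:osc}, where the two phases differ by $O(\al^{-1})$. By dominated convergence and the Riemann--Lebesgue lemma, $\mathcal I_1\to-4\Theta$ and $\mathcal I_2\to-4\Theta'$ as $n\to\infty$.

Thus $\Re(\mathcal I_1/\mathcal I_2)\ne0$ for large $n$. In \eqref{eq:two}, $\al-\hat\al$ is real and $c-\hat c$ is purely imaginary. So both vanish, and (2) is proved.

\smallskip
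\underline{Step 4: all large wave numbers.}
If $M^2\le T(0)$, then $c_w\ge1$ and there is no Mack speed. Let $c_w<1$. Since $q>0$ and $q(\infty)=0$, there is a compact interval of phase speeds in $(c_w,1)$, of positive length, on which $q'(Y_c)<0$. All its points are Mack speeds. For fixed large $\al$, by \eqref{eq:Theta}, it contains at least $\kappa\al$ disjoint intervals of $c_r$ of the form \eqref{eq:window}. On each of them we repeat Step 2 with $(c_r,c_i)$ as the unknowns. The required signs follow from \eqref{bv:wg} and \eqref{bv:tau}, which are uniform in $c_r$. This proves (3). \qed

\section{Continuation in the wave number}\label{sec:cont}

\subsection{The neutral wave numbers}

\begin{lemma}\label{lem:neutral}
If $M^2>T(0)$, the neutral wave numbers form a sequence $0<\al_1^*<\al_2^*<\cdots\to\infty$. If $M^2\le T(0)$, there are none.
\end{lemma}

\begin{proof}
By \eqref{A1}--\eqref{A2}, $\omega$ increases from $T(0)$ to $\infty$, and $1/\omega$ decays exponentially. So the closed form $\int_0^\infty\omega(\al^{-2}|p'|^2+|p|^2)$ on $L^2(0,\infty)$ has discrete spectrum $\lambda_1(\al)<\lambda_2(\al)<\cdots$. The eigenvalues are simple because eigenfunctions satisfy $p'(0)=0$. Functions with bounded support are dense in the form domain, so $\al$ is neutral exactly when $\lambda_n(\al)=M^2$ for some $n$.

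By the min-max principle, $\lambda_n$ is continuous and strictly decreasing, and $\lambda_n>T(0)$. Test functions supported near $Y=0$ show that $\lambda_n\to T(0)$ as $\al\to\infty$. The inequality $|p(Y)|^2\le\int_Y^\infty\omega^{-1}\int_0^\infty\omega|p'|^2$ gives $\lambda_1\gtrsim\al^{-2}$. So $\lambda_n(\al)=M^2$ has exactly one solution $\al_n^*$ if $M^2>T(0)$, and none otherwise. Finally $\al_n^*\to\infty$, because $\lambda_n(\al)\to\infty$ as $n\to\infty$.
\end{proof}

\subsection{Bifurcation from $c=1$}
In the rest of this section we assume \eqref{A3}. Put $D_r^+=\{c\in\mathbb C_+:|c-1|<r\}$.

\begin{proposition}\label{pro:bif}
For each $\al_*>0$ there is $r>0$ such that the following holds for all $\al$ close enough to $\al_*$. If $\al_*$ is neutral and $\al>\al_*$, then $E(\al,\cdot)$ has exactly one zero in $D_r^+$; this zero is simple and tends to $1$ as $\al\downarrow\al_*$. In all other cases $E(\al,\cdot)$ has no zero in $D_r^+$.
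\end{proposition}

\begin{proof}
\underline{Step 1: matching at a large height.}
Let $c_0=1+1/(2M)$. We call the solution of \eqref{eq:wg} with $(w,g)(0)=(0,1)$ the wall solution. Choose $L>Y_s$ such that $M^2\rho(U-c_0)^2\le\frac12$ on $[L,\infty)$. Increasing $L$ slightly, we may assume that the wall solution has $w(L)\ne0$ at $(\al,c)=(\al_*,1)$.

Let $h(c)$ and $k(c)$ be the values of $(c_0-c)g/w$ at $Y=L$ for the decaying solution and the wall solution, respectively. Both depend on $\al$. The function $k$ is holomorphic near $c=1$, real for real $c$, and continuous in $\al$. The density $\mathsf e$ in \eqref{id:e} is positive on $[L,\infty)$. Integrating \eqref{id:e} there shows that the decaying solution has $w(L)\ne0$, and that
\[
\Im h(c)>0\qquad\text{for }c\in\mathbb C_+ .
\]
The Wronskian of the two solutions is constant and equals $E$. So near $c=1$ the functions $E$ and $k-h$ have the same zeros in $\mathbb C_+$, with the same multiplicities.

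\smallskip
\underline{Step 2: real speeds $x\ge1$.}
Put $\eta=\xi/\al$. Let $R_\infty$ and $R_0$ be the values of $p/\eta$ at $L$ for the decaying solution and the wall solution. By \eqref{eq:basic}, $h=\Psi(c,R_\infty)$ and $k=\Psi(c,R_0)$, where
\[
\Psi(c,R)=(c_0-c)\,\frac{R+q(L)(U(L)-c)}{\al(U(L)-c)^2}.
\]
Note that $\pa_R\Psi>0$ for $c=x\in[1,c_0)$. For such $x$, with $\omega_x=T/(U-x)^2$, the equations are
\[
p'=\al^2\omega_x^{-1}\eta,\qquad \eta'=(\omega_x-M^2)p .
\]
For $\pa=\pa_\al$ or $\pa_x$, they give $(\eta\,\pa p-p\,\pa\eta)'=\pa(\al^2\omega_x^{-1})\,\eta^2-(\pa\omega_x)\,p^2$. The wall solution has $\eta(0)=0$, and $\pa_x\omega_x<0$. Integrating over $[0,L]$, we find that near $(\al_*,1)$
\begin{equation}\label{eq:R0}
\pa_\al R_0>0,\qquad \pa_xR_0>0 .
\end{equation}

Since $\omega_x\ge2M^2$ on $[L,\infty)$, we can define
\[
\Lambda(\al,x)=\min\Big\{\int_L^\infty\big(\al^{-2}\omega_x|p'|^2+(\omega_x-M^2)|p|^2\big)dY:\ p(L)=1\Big\}>0 .
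\]
The minimizer solves the equations above and has $\eta(L)=-\Lambda$. For $x>1$ it is the decaying solution. Hence $R_\infty=-1/\Lambda$, and $h$ extends holomorphically across $(1,c_0)$ with real values. At $x=1$ we define $R_\infty=-1/\Lambda$. Then $\al$ near $\al_*$ is neutral exactly when $R_0(\al,1)=R_\infty(\al,1)$.

The function $\Lambda$, and hence $R_\infty$, is nonincreasing in $\al$ and in $x$. It is continuous in $\al$, since $\al^2\Lambda$ is nondecreasing. Also $\Lambda(\al,x)\to\Lambda(\al,1)$ as $x\downarrow1$. To see this, take a weak $H^1$ limit of the minimizers. By lower semicontinuity and monotone convergence, its energy at $x=1$ is at most $\lim_{x\downarrow1}\Lambda(\al,x)$.

Put
\[
h_1=\Psi(1,R_\infty(\al,1)),\qquad m=\pa_c\Psi(1,R_\infty(\al,1)),\qquad d=k(1)-h_1 .
\]
These are real continuous functions of $\al$, and $d=0$ exactly when $\al$ is neutral. By \eqref{eq:R0}, $R_0-R_\infty$ is strictly increasing in $\al$. So if $\al_*$ is neutral, $d$ has the sign of $\al-\al_*$.

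\smallskip
\underline{Step 3: Julia's inequality.}
For $x\in(1,c_0)$ and $c\in\mathbb C_+$, the Nevanlinna representation of $h$ and the Cauchy--Schwarz inequality give
\[
|h(c)-h(x)|^2\le h'(x)\,|c-x|^2\,\frac{\Im h(c)}{c_i}.
\]
Since $R_\infty$ is nonincreasing in $x$, we have $0\le h'(x)\le\pa_c\Psi(x,R_\infty(\al,x))$. Letting $x\downarrow1$, we obtain $m\ge0$ and
\begin{equation}\label{eq:julia}
|h(c)-h_1|^2\le m\,|c-1|^2\,\frac{\Im h(c)}{c_i}.
\end{equation}
At a zero of $k-h$ near $1$ we have $\Im h=\Im k\lesssim c_i$. So \eqref{eq:julia} gives $|d|\lesssim|c-1|$. This proves the proposition when $\al_*$ is not neutral.

\smallskip
\underline{Step 4: counting zeros.}
Let $\al_*$ be neutral, and let $k_1$ be the value of $k'(1)$ at $\al=\al_*$. By \eqref{eq:R0},
\[
k_1=m(\al_*)+\pa_R\Psi\,\pa_xR_0>m(\al_*)\ge0 .
\]
We can therefore choose $\delta\in(0,\frac12)$ and $r\in(0,1-U(L))$ such that, for $\al$ near $\al_*$ and $|c-1|\le r$,
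\[
|k'(c)-k_1|\le\delta k_1,\qquad (1+\delta)m\le(1-2\delta)^2k_1,\qquad |d|\le\delta k_1r/4 .
\]
In particular $\Im k(c)/c_i\in[(1-\delta)k_1,(1+\delta)k_1]$ for $c_i\neq0$. For $0\le t\le1$ and $0\le\varepsilon\le\delta k_1r/4$, consider the equation
\begin{equation}\label{eq:homotopy}
k(c)=h_1+t\,(h(c)-h_1)+i\varepsilon,\qquad c\in D_r^+ .
\end{equation}
Any solution satisfies $t\Im h+\varepsilon\le(1+\delta)k_1c_i$. By \eqref{eq:julia}, $t|h-h_1|\le(1-2\delta)k_1|c-1|$. Therefore
\begin{equation}\label{eq:cone}
|d-i\varepsilon+k_1(c-1)|\le(1-\delta)k_1|c-1|,\qquad
|c-1|\le\frac{|d|+\varepsilon}{\delta k_1}\le\frac r2,\qquad c_i\ge\frac{\varepsilon}{2k_1}.
\end{equation}
For $\varepsilon=0$ and $c\ne1$, the first inequality implies $d\,(c_r-1)<0$. Unstable modes have $c_r<1$. So there are none in $D_r^+$ when $\al\le\al_*$.

Let $\al>\al_*$, so that $d>0$, and let $\varepsilon>0$. By \eqref{eq:cone}, the solutions of \eqref{eq:homotopy} stay in a compact subset of $D_r^+$. So their number, with multiplicity, does not depend on $t$. For $t=0$, Rouch\'e's theorem gives exactly one solution in $|c-1|<r$, and it lies in $\mathbb C_+$ because $\Im k=\varepsilon$ there. Hence $k-h-i\varepsilon$ has exactly one zero $c_\varepsilon$ in $D_r^+$. By Hurwitz's theorem, $k-h$ has at most one zero there, counted with multiplicity.

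Let $c_*$ be a limit point of $c_\varepsilon$ as $\varepsilon\to0$. By \eqref{eq:cone} and $d>0$, we have $|c_*-1|\le d/(\delta k_1)$ and $\Re c_*<1$. Suppose that $c_*$ is real. Then $c_*=U(Y_*)$ with $Y_*>L$, and $h(c_\varepsilon)\to k(c_*)\in\mathbb R$ along a sequence. So $\tau(L)/|w(L)|^2\to0$ for the decaying solutions, which contradicts Lemma \ref{lem:limit}(1). Thus $c_*\in D_r^+$ is the required zero. It tends to $1$ as $\al\downarrow\al_*$, since $d\to0$.
\end{proof}

\subsection{A uniform quantization condition}
To control a branch as $\al\to\infty$, we need a version of \eqref{eq:quant} that is uniform up to $c_r=1$.

\begin{lemma}\label{lem:unif}
Let $c_w<1$ and $\delta>0$. There is $\al_0$ such that every unstable mode with $\al\ge\al_0$ and $c_r\ge c_w+\delta$ satisfies \eqref{eq:window} for some integer $n$.
\end{lemma}

\begin{proof}
Choose $L>Y_s$ with $U(L)>c_w$ and $\omega\ge2M^2$ on $[L,\infty)$. For $c_r\le U(L+3)$ the claim follows from Propositions \ref{pro:decay} and \ref{pro:bv}.

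Let $U(L+3)\le c_r<1$. The estimates that follow are uniform in this range. Identity \eqref{id:e} with $c_0=1$ gives $\int_0^\infty\mathsf e=0$. Here $\mathsf e\gtrsim N$ on $[L,\infty)$ and $|\mathsf e|\lesssim N$ on $[0,L]$. Also $F_0\ge\frac12$ on $[L,L+2]$, so \eqref{eq:dich} applies there. Together these give
\begin{equation}\label{eq:unif}
N(L+1)\lesssim e^{-\kappa\al}\int_L^{L+2}N\lesssim e^{-\kappa\al}\int_0^LN .
\end{equation}
By \eqref{id:F}, $\al c_i\int_0^LN\lesssim|\cF(L+1)|\lesssim N(L+1)$. Hence $c_i\lesssim e^{-\kappa\al}$.

We may therefore use \eqref{eq:psi}--\eqref{eq:exp} with $Y_1=L+1$, and write $\psi=A\psi_1+B\psi_2$. Then \eqref{eq:unif} yields $|B|^2e^{2\Phi(L+1)}\lesssim|A|^2+|B|^2e^{2\Phi(L)}$. So $|B|\lesssim e^{-\kappa\al}|A|$. Now $w(0)=0$ and \eqref{eq:osc} give $\sin(\al\Theta-\frac\pi4)=O(\al^{-1})$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:2}--\ref{thm:4}}

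\begin{proof}[Proof of Theorem \ref{thm:2}]
We argue by induction on $n$. For $j<n$, put
\[
B_j(\al,c)=\frac{c-c_j(\al)}{c-\overline{c_j(\al)}}\quad\text{if }\al_j^*<\al<\beta_j,\qquad B_j=1\quad\text{otherwise}.
\]
Since $\Im c_j\to0$ at both ends of its interval, $E_n=E/\prod_{j<n}B_j$ is continuous on $(0,\infty)\times\mathbb C_+$ and holomorphic in $c$. By \eqref{eq:apriori}, its zeros in $c$ are isolated and bounded. We construct $c_n$ as a curve of zeros of $E_n$, which gives (3).

Proposition \ref{pro:bif} provides a continuous curve of zeros of $E$ issuing from $(\al_n^*,1)$. Each earlier curve has either ended by $\al=\al_n^*$ or stays away from $c=1$ near this wave number. So the new curve consists of zeros of $E_n$ for $\al$ near $\al_n^*$. Extend it to a maximal continuous curve of zeros of $E_n$ in $\mathbb C_+$, defined on $(\al_n^*,\beta_n)$.

Suppose that $\beta_n<\infty$. A cluster point $c_*\in\mathbb C_+$ of $c_n(\al)$ as $\al\uparrow\beta_n$ would be an isolated zero of $E_n(\beta_n,\cdot)$. The curve could not cross small circles around it, so it would converge to $c_*$. For $\al$ near $\beta_n$, the zeros near $c_*$ form an unordered tuple depending continuously on $\al$. Such a tuple can be enumerated by continuous functions \cite[Chapter II, Theorem 5.2]{Kato}. The curve would then extend beyond $\beta_n$, contrary to maximality. So all cluster points lie in $[0,1]$. Lemma \ref{lem:limit} excludes $(c_s,1)$. Proposition \ref{pro:bif} with $\al_*=\beta_n$ excludes $1$, because $\al<\beta_n$. This proves (2) in this case.

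Suppose that $\beta_n=\infty$. Then $\Im c_n\to0$ by \eqref{eq:apriori}. Assume that, for some $\delta>0$, we have $\Re c_n(\al')>c_w+2\delta$ for arbitrarily large $\al'$. Take $\al_0>\al_n^*$ as in Lemma \ref{lem:unif}. Let $[\al'',\al']$ be the largest interval of this form in $[\al_0,\al']$ on which $\Re c_n\ge c_w+\delta$. On it, the continuous function $\al\Theta(\Re c_n(\al))$ stays in a single interval of length $\pi/2$, by Lemma \ref{lem:unif}. Either $\al''=\al_0$ or $\Re c_n(\al'')=c_w+\delta$. Hence
\[
\al'\Theta(c_w+2\delta)\le\tfrac\pi2+\max\{\al_0\Theta(1),\ \al'\Theta(c_w+\delta)\}.
\]
This fails for large $\al'$, since $\Theta$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We first exclude small $\al$. For a mode we have $|s|\le1$ by \eqref{eq:apriori}, so $\rho|w|^2\ge\al^{-2}T|p'|^2$. Since $q'\le0$, identity \eqref{id:e} with $c_0=1$ gives
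\[
0=\int_0^\infty\mathsf e\,dY\ge\int_0^\infty\Big(\al^{-2}T|p'|^2+M^2\Big(1-\frac{M^2}\omega\Big)|p|^2\Big)dY .
\]
The function $1-M^2/\omega$ is bounded, and it is at least $\frac12$ outside a bounded interval. Since $\|p\|_{L^\infty}^2\le2\|p\|_{L^2}\|p'\|_{L^2}$, the right-hand side is positive for small $\al$. So there are no modes for such $\al$.

Let $\mathcal N(\al)$ be the number of zeros of $E(\al,\cdot)$ in $\mathbb C_+$, and fix $\al_*>0$. By Lemma \ref{lem:limit}, zeros do not accumulate at any point of $[0,1)$ as $\al\to\al_*$. So for $\al$ near $\al_*$, the zeros outside the set $D_r^+$ of Proposition \ref{pro:bif} stay in a compact subset of $\mathbb C_+$. By that proposition and Hurwitz's theorem, $\mathcal N$ is finite and left-continuous. It is locally constant, except that it increases by one immediately after each $\al_n^*$. This proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
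The Blasius function satisfies $f''>0$, and $f''$ has Gaussian decay \cite{Weyl}. So \eqref{A1} and \eqref{A2} hold. In this proof primes denote derivatives in $y$. Put $k_0=\frac{\gamma-1}2M^2$. We have $q=f''T^{-j}$, with $j=1$ if $Y=y$ and $j=2$ if $dY=T\,dy$. Thus $q'$ has the sign of
\[
G=2Tq'/q=4jk_0f'f''-fT .
\]
We have $G(0)=0$, $G'(0)>0$ and $G(\infty)=-\infty$. At a positive zero of $G$ we may substitute $T=4jk_0f'f''/f$, and we find
\[
G'=\frac{4jk_0f''}{f}\big(ff''-(f')^2\big)-2(j-1)k_0ff'f'' .
\]
The function $(f')^2-ff''$ vanishes at $0$, and its derivative $f'f''+\frac12f^2f''$ is positive. So $G'<0$ at every positive zero of $G$. Hence there is exactly one such zero, with $q'>0$ below it and $q'<0$ above it. Finally, $M^2>T(0)=1+k_0$ means $(3-\gamma)M^2>2$. The claims now follow from Theorems \ref{thm:1} and \ref{thm:2}.
\end{proof}

\section{The viscous problem}\label{sec:visc}

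We linearize the Navier--Stokes equations around the same parallel flow, kept steady by a given force and heat source per unit volume. The viscosity coefficients $\mu_1,\mu_2$ and the heat conductivity are smooth functions of the temperature. We assume that $\mu_1$, $2\mu_1+\mu_2$ and the conductivity are positive. At the wall we impose $u=v=\theta=0$.

Fix $\al$. Put $\nabla_\al=(i\al,\pa_Y)$, $\mathbf u=(u,v)$, $r=T\varrho$, $\chi=\rho\theta$ and $\bW=(r,\mathbf u,\chi)$. Normal modes solve
\begin{equation}\label{eq:NS}
\mathcal A(c)\bW+\nu\mathcal V\bW=v\,\mathbf b,\qquad \bW\in L^2\times(H^1_0)^3,
\end{equation}
where
\[
\mathcal A(c)\bW=\begin{pmatrix}i\al sr+\nabla_\al\cdot\mathbf u\\ i\al s\gamma M^2\rho\,\mathbf u+\nabla_\al(r+\chi)\\ \frac{i\al s}{\gamma-1}\chi+\nabla_\al\cdot\mathbf u\end{pmatrix},\qquad
\mathbf b=\begin{pmatrix}T'/T\\ (-\gamma M^2q,\,0)\\ -\frac{T'}{(\gamma-1)T}\end{pmatrix}.
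\]
For $\nu=0$ these equations are \eqref{eq:Euler}, with $r+\chi=\gamma M^2p$. The operator $\mathcal V$ collects the viscous and thermal terms. It acts only on $\mathbf V=(\mathbf u,\chi)$, and its first component is zero. It has the form $-\pa_Y(\mathsf D\,\pa_Y\mathbf V)$ plus terms of lower order with bounded coefficients, where $\mathsf D$ is diagonal, bounded and uniformly positive. Nothing else about $\mathcal V$ is used.

The proof is a compactness argument of the kind used for incompressible flow in \cite{ABC}. Here the compactness comes from the continuity equation, which controls $v'$ uniformly in $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:5}]
Let $c_*$ be the given eigenvalue, and let $c$ vary in a compact neighbourhood of $c_*$ in $\mathbb C_+$. For $\mathbf f\in L^2$ consider the equation $(\mathcal A(c)+\nu\mathcal V)\bW_\nu=\mathbf f$. The terms containing $\nabla_\al$ are skew-symmetric. So, with $\|\bW\|_*^2=\int(|r|^2+\gamma M^2\rho|\mathbf u|^2+|\chi|^2/(\gamma-1))$,
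\begin{equation}\label{eq:coer}
\Re\langle(\mathcal A+\nu\mathcal V)\bW,\bW\rangle\ge(\al c_i-C\nu)\|\bW\|_*^2+C^{-1}\nu\|\mathbf V\|_{H^1}^2 .
\end{equation}
For small $\nu$, the Lax--Milgram theorem gives a unique solution in $L^2\times(H_0^1)^3$, holomorphic in $c$. By \eqref{eq:coer} and the first equation,
\[
\|\bW_\nu\|_{L^2}+\nu^{1/2}\|\mathbf V_\nu\|_{H^1}+\|v_\nu\|_{H^1}\le C\|\mathbf f\|_{L^2},
\]
with $C$ independent of $\nu$ and $c$.

Any weak limit $\bW_0$ as $\nu\to0$ solves $\mathcal A\bW_0=\mathbf f$, with $v_0\in H_0^1$ and hence $r_0+\chi_0\in H^1$. Such solutions satisfy $\al c_i\|\bW_0\|_*^2=\Re\langle\mathbf f,\bW_0\rangle$, so they are unique. Comparing this identity with \eqref{eq:coer} gives $\limsup\|\bW_\nu\|_*\le\|\bW_0\|_*$. Thus $\bW_\nu\to\bW_0$ strongly in $L^2$. By the first equation, $v_\nu\to v_0$ in $H^1$.

For $\nu\ge0$ define $K_\nu(c)$ on $H_0^1$ by $K_\nu(c)\varphi=v_\nu$, where $\mathbf f=\varphi\mathbf b$. Since $\mathbf b$ tends to zero at infinity, the map $\varphi\mapsto\varphi\mathbf b$ is compact from $H^1_0$ to $L^2$. So $K_\nu(c)$ is compact, and $K_\nu(c)\to K_0(c)$ in norm. By Vitali's theorem the convergence is uniform near $c_*$. The operator $I-K_\nu(c)$ fails to be invertible exactly when $(\al,c)$ is a mode of \eqref{eq:NS} if $\nu>0$, or of \eqref{eq:Euler} if $\nu=0$.

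Take a small circle around $c_*$ on which $E(\al,\cdot)\ne0$. For small $\nu$, $(I-K_\nu)^{-1}$ is uniformly bounded on it. Suppose that \eqref{eq:NS} has no mode inside the circle along a sequence $\nu\to0$. By the maximum principle, $(I-K_\nu(c_*))^{-1}$ is then bounded along this sequence. So $I-K_0(c_*)$ is injective, a contradiction. Since the circle can be taken arbitrarily small, the theorem follows.
\end{proof}

\end{document}
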